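\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\Y}{\mathsf{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Farber's conjecture follows from the planarity of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Knudsen's theorem, conjectured by Farber, that ordered configuration spaces of graphs have stably maximal (higher) topological complexity. The lower bound comes from a winding number computed in the universal cover of the graph. It requires neither asphericity nor any calculation in a braid group.
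\end{abstract}

\maketitle

\section{Introduction}

How many continuous rules are needed to steer $k$ labeled particles around a graph without collisions? Farber predicted in \cite{Farber:CFMPG} that, for large $k$, the answer depends only on the number of branch points, and Knudsen confirmed the prediction in \cite{Knudsen:SM}. This note gives a simpler proof.

Let $\Conf_k(\graf)\subseteq\graf^k$ be the space of $k$-tuples of distinct points of a graph $\graf$, and let $m(\graf)$ count the essential vertices, meaning those of valence $3$ or more. The theorem concerns the higher topological complexities $\TC_r$ \cite{Farber:TCMP,Rudyak}; Farber considered $r=2$.

\begin{theorem}[Knudsen]\label{thm:farber}
If $\graf$ is a connected graph with $m(\graf)\geq2$, then
\[\TC_r(\Conf_k(\graf))=r\,m(\graf)\]
for all $k\geq 2m(\graf)$ and $r\geq1$.
\end{theorem}

The difficulty lies in the lower bound. Cup products yield it for trees \cite{Farber:CFMPG,AGH}, for fully articulated and banana graphs when $r=2$ \cite{LRM}, and for planar graphs \cite{Knudsen:FCPG}. These arguments use tori in which pairs of particles circle one another at essential vertices. In a planar graph, each circling is recorded by a winding number, but in a non-planar graph it can be nullhomologous \cite[Thm.~8.1]{Knudsen:FCPG}.

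For this reason, the proof in \cite{Knudsen:SM} turns to fundamental groups. It combines the asphericity of $\Conf_k(\graf)$, a lower bound for aspherical spaces in terms of cohomological dimension \cite{GLO:NLB,FarberOprea}, and homomorphisms to free groups built from a local model of the configuration space. The survey \cite{Knudsen:FCB} streamlines this proof, and Jankiewicz and Schreve \cite{JS} simplify its unordered counterpart using right-angled Artin groups. Both retain asphericity and the bound by cohomological dimension.

Our observation is that winding numbers suffice after all. A motion planning rule is a homotopy; a homotopy lifts, particle by particle, to the universal cover of $\graf$; and this cover is a tree, which can be drawn in the plane. The resulting proof takes only three standard facts for granted: homotopy lifting for covering spaces, the category of a torus, and the connectedness of $\Conf_k(\graf)$.

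The other ingredients are borrowed. The tori are Farber's \cite{Farber:CFMPG}, and we examine them two particles at a time, as in \cite{Knudsen:FCPG,Knudsen:FCB}. The use of planar winding numbers comes from \cite{Knudsen:FCPG}. The idea of pulling a motion planner back to a categorical cover of a product is due to Grant, Lupton, and Oprea \cite{GLO:MT,GLO:NLB}, although we need none of their theorems.

\subsection{Conventions} Graphs are finite CW complexes of dimension at most $1$, and maps are continuous. The category $\cat(X)=\TC_1(X)$ of a path connected space $X$ is the least $n$ such that $X$ is covered by $n+1$ open sets with nullhomotopic inclusions. Recall that $\cat((S^1)^n)=n$.

For $r\geq2$, the number $\TC_r(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open sets $U$ on each of which the $r$ projections $U\to X$ are homotopic to one another. This is the usual definition, since such homotopies amount to a path through $x_1,\ldots,x_r$ depending continuously on $(x_1,\ldots,x_r)\in U$.

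\section{Graphs and the upper bound}\label{section:graphs}

From now on, $\graf$ is a connected graph with $m=m(\graf)\geq1$, and $X=\Conf_k(\graf)$ with $k\geq3$. The space $X$ is path connected \cite{Abrams}: the particles can be gathered on one branch at an essential vertex and then reordered using two other branches. We subdivide every edge of $\graf$ into thirds, which does not change $X$.

\begin{proposition}\label{prop:upper}
For every $r\geq1$, we have $\TC_r(X)\leq rm$.
\end{proposition}

This bound is well known. The space $X$ has the homotopy type of a connected CW complex of dimension at most $m$ \cite{Ghrist,Swiatkowski}, and any such space has $\TC_r\leq rm$ \cite{BGRT}. A reader content to quote these results, as is done in \cite{Knudsen:SM}, may skip to Section \ref{section:lower}. For completeness we give a direct proof, by a counting trick in the style of \cite{Ostrand}; a related elementary argument appears in \cite[\S3.3]{Knudsen:FCB}.

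\begin{proof}
Give each edge length $1$, and set $\delta(x)=\min(1,\min_{i\neq j}\dist(x_i,x_j))$ for $x\in X$. For $0<t<\frac12$, consider the open set
\[U_t=\{x\in X:\dist(x_i,v)\neq t\delta(x)\text{ for all $i$ and all essential $v$}\}.\]
The open balls of radius $\delta(x)/2$ about the essential vertices are disjoint, and each holds at most one particle of $x$. Hence $x\notin U_t$ for at most $m$ values of $t$, so the sets $(U_t)^r$ for any $rm+1$ values of $t$ cover $X^r$. As $X$ is path connected and the components of $U_t$ are open, it remains to contract each such component within $X$.

On a component, the set of pairs $(i,v)$ with $v$ essential and $\dist(x_i,v)<t\delta(x)$ is constant. For each such pair, slide $x_i$ linearly to $v$; no collision occurs, since $x_i$ is alone in its ball. These particles now have fixed positions, and the others form a configuration in the complement of the essential vertices, a disjoint union of intervals. Each component of the space of such configurations is convex in the interval coordinates, hence contractible.
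\end{proof}

\section{A lower bound from two tori}\label{section:lower}

Theorem \ref{thm:farber} follows by combining Proposition \ref{prop:upper} with the next estimate, which for $k\geq4$ is the general lower bound of \cite[Thm.~3.1]{Knudsen:SM}.

\begin{theorem}\label{thm:lower}
Set $d=\min\{\lfloor k/2\rfloor,m\}$. For every $r\geq1$, we have $\TC_r(X)\geq rd$.
\end{theorem}

Write $T=(S^1)^d$. We deduce the theorem from the following statement, which is proved in Section \ref{section:proof}.

\begin{proposition}\label{prop:tori}
There are maps $f,g:T\to X$ with the following property. If $V$ is any space and $a,b:V\to T$ are maps with $f\circ a\simeq g\circ b$, then $a$ and $b$ are nullhomotopic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take an open cover of $X^r$ as in the definition of $\TC_r(X)$, and pull it back along
\[f\times g\times\cdots\times g:T^r\to X^r.\]
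Let $V\subseteq T^r$ be a member of the resulting cover, with projections $p_1,\ldots,p_r:V\to T$. If $r\geq2$, then $f\circ p_1\simeq g\circ p_j$ for $2\leq j\leq r$. If $r=1$, then $f\circ p_1$ is nullhomotopic, hence homotopic to $g\circ b$ with $b$ constant. In either case, Proposition \ref{prop:tori} shows that every $p_j$ is nullhomotopic, and so the inclusion $(p_1,\ldots,p_r):V\to T^r$ is too. Therefore $\TC_r(X)\geq\cat(T^r)=rd$.
\end{proof}

\section{Star graphs and trees}\label{section:stars}

Let $\Y\subseteq\mathbb{C}$ be the star graph formed by the three segments joining $0$ to the cube roots of unity. We parametrize the familiar loop in $\Conf_2(\Y)$ \cite{Abrams,Ghrist} by the difference of its two particles.

\begin{lemma}\label{lem:loop}
There is a map $\epsilon=(\epsilon_1,\epsilon_2):S^1\to\Conf_2(\Y)$ with $\epsilon_1(z)-\epsilon_2(z)=z$.
\end{lemma}
\begin{proof}
The sixth roots of unity cut $S^1$ into six arcs, each with endpoints $\omega$ and $-\omega'$ for some cube roots of unity $\omega\neq\omega'$. A point of this arc is uniquely of the form $z=s\omega-t\omega'$ with $s,t\in[0,1]$, and we set $\epsilon(z)=(s\omega,t\omega')$. At an endpoint, this gives $(z,0)$ if $z^3=1$ and $(0,-z)$ if $z^3=-1$, so the six formulas fit together.
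\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:winding}
Identify $\Y$ with a subcomplex of $\graf$, and let $a:V\to S^1$ be a map. If $\epsilon\circ a$ is nullhomotopic in $\Conf_2(\graf)$, then $a$ is nullhomotopic.
\end{lemma}
\begin{proof}
The universal cover $\widetilde\graf$ is a locally finite tree. Since $\Y$ is contractible, its inclusion in $\graf$ lifts to an embedding $\sigma:\Y\to\widetilde\graf$ onto a subtree. There is a continuous injection $e:\widetilde\graf\to\mathbb{C}$ such that $e\circ\sigma$ is the inclusion $\Y\subseteq\mathbb{C}$. Indeed, add the remaining edges one at a time, in order of distance from $\sigma(\Y)$. Each meets the finite tree already drawn in a single vertex, and we draw it as a short segment leaving that vertex in an unused direction.

Let $(x_t,y_t):V\to\Conf_2(\graf)$ be a homotopy from $\epsilon\circ a$ to a constant map. Lift $x_t$ and $y_t$ to homotopies $\tilde x_t,\tilde y_t:V\to\widetilde\graf$ starting at $\sigma\circ\epsilon_1\circ a$ and $\sigma\circ\epsilon_2\circ a$. The lifted particles never collide, because their images in $\graf$ do not, so we obtain a homotopy
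\[h_t=e\circ\tilde x_t-e\circ\tilde y_t:V\to\mathbb{C}\setminus\{0\}.\]
By Lemma \ref{lem:loop}, we have $h_0=a$. The maps $\tilde x_1$ and $\tilde y_1$ each take values in a single discrete fiber, so $h_1$ is locally constant. Thus $h_t/|h_t|$ deforms $a$ to a locally constant map, which is nullhomotopic since $S^1$ is path connected.
\end{proof}

\begin{remark}
For $V=S^1$, the lemma recovers the known fact that $\epsilon$ has infinite order in $\pi_1(\Conf_2(\graf))$, shown in \cite{Knudsen:SM} by computing a word in a free group. There is no conflict with the homological obstruction of \cite{Knudsen:FCPG}: our winding number lives on a covering space of $\Conf_2(\graf)$ and need not descend.
\end{remark}

\section{Proof of Proposition \ref{prop:tori}}\label{section:proof}

Choose three edges at each of $d$ essential vertices. Thanks to our subdivision, they form disjoint copies $\Y_1,\ldots,\Y_d$ of $\Y$ in $\graf$, whose union has infinite complement. Define $f(z_1,\ldots,z_d)$ by placing particles $2i-1$ and $2i$ at $\epsilon(z_i)\in\Conf_2(\Y_i)$ for $1\leq i\leq d$, and parking any other particles at fixed, distinct points outside the stars. Define $g$ from $f$ by increasing every label by $1$ modulo $k$, so that $\Y_i$ carries particles $2i$ and $2i+1$.

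Call two particles \emph{partners} for $f$ (or $g$) if that map places them in the same star. Since $k\geq3$, the $k$ pairs $\{j,j+1\}$ of residues modulo $k$ are distinct, so no two particles are partners for both maps.

Suppose that $f\circ a\simeq g\circ b$, and write $a=(a_1,\ldots,a_d)$. Fix $i$, and let $\pi:X\to\Conf_2(\graf)$ retain only particles $2i-1$ and $2i$. These are not partners for $g$, so $g$ confines them to disjoint sets $A$ and $B$, each a star or a point. Thus $\pi\circ g$ factors through the contractible subspace $A\times B\subseteq\Conf_2(\graf)$. Identifying $\Y$ with $\Y_i$, we find that
\[\epsilon\circ a_i=\pi\circ f\circ a\simeq\pi\circ g\circ b\]
is nullhomotopic in $\Conf_2(\graf)$, so $a_i$ is nullhomotopic by Lemma \ref{lem:winding}. As $i$ was arbitrary, $a$ is nullhomotopic. Exchanging the roles of $f$ and $g$, and retaining particles $2i$ and $2i+1$ instead, gives the same conclusion for $b$.\qed

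\end{document}
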